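# The sharp modulus of continuity for path-dependent superquadratic BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheridito and Stadje solved BSDEs with convex drivers of arbitrary growth for terminal conditions that are Lipschitz functionals of the Brownian path. For uniformly continuous functionals they obtained only a minimal supersolution. We extend their existence, uniqueness, comparison and approximation theorem to non-convex drivers and non-Lipschitz terminal conditions. For the driver $|z|^q$, $q>2$, we then determine, up to a constant factor, the modulus of continuity that forces the minimal supersolution to be a solution. It is
$$r^{\frac{q-2}{q-1}}\,\bigl(\log\log\tfrac1r\bigr)^{\frac1{q-1}}.$$
In particular, the optimal Hölder exponent is $(q-2)/(q-1)$, endpoint included.

## 1. Introduction and results

Let $W$ be the coordinate process on the Wiener space $\Omega=C_0([0,T];\mathbb R^d)$, with its augmented filtration. We study
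$$Y_t=\xi+\int_t^T f(s,W,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s. \tag{1}$$
A *supersolution* $(Y,Z,A)$ satisfies (1) with an additional term $A_T-A_t$, where $A$ is adapted, càdlàg and nondecreasing, and $A_0=0$. It is *minimal* if $\sup_t|Y_t|\in L^2$ and $Y\le Y'$ for every supersolution with $\sup_t (Y'_t)^-\in L^2$. We write
$$\|Z\|_{\rm BMO}^2=\sup_\tau\Big\|E_\tau\int_\tau^T|Z_t|^2dt\Big\|_\infty ,$$
where $\tau$ ranges over stopping times.

### Previous results

Delbaen, Hu and Bao [5] showed that (1) is ill posed for convex superquadratic drivers. Some bounded $\xi$ admit no bounded solution, and if there is one bounded solution, there are infinitely many. One therefore needs both regularity of $\xi$ and a way to select a solution.

* Cheridito and Stadje [4, Theorem 2.4] treat convex drivers and $\xi=\varphi(W)$ with $\varphi$ Lipschitz in the supremum norm. They prove existence, uniqueness and comparison for solutions with bounded $Z$, and convergence of random walk approximations.
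* Cheridito and Nam [3] remove convexity from the existence and uniqueness statement, and allow any $\xi$ with bounded Malliavin derivative. Geiss, Labart, Richou and Steinicke [8] treat locally Lipschitz path functionals, also with jumps, extending the Markovian results of Richou [14].
* In the Markovian case $\xi=g(X_T)$, existence is known for merely continuous or semicontinuous $g$ [5, 12]. The proofs use a pointwise bound on $Z$ before time $T$, which is not available for general path functionals.
* For bounded uniformly continuous path functionals, [4, Theorem 2.5] gives a continuous supersolution. Minimal supersolutions exist in much greater generality [6, 9]. They are solutions if the dual problem is attained by an equivalent measure [5, 7].

To my knowledge, the existing general solvability theorems for path functionals all require Lipschitz-type regularity. Nor does it seem to have been decided whether the supersolution of [4, Theorem 2.5] is always a solution.

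### Assumptions

For a Cameron–Martin path $h$, put $|h|_1=\int_0^T|\dot h_t|\,dt$ and $\xi^h=\xi(\cdot+h)$. Throughout we assume:

**(F)** The driver $f$ is predictable, $f(\cdot,\cdot,0,0)$ is bounded, and
$$|f(t,w+h,y,z)-f(t,w,y',z')|\le K(|h|_1+|y-y'|)+\rho(|z|\vee|z'|)\,|z-z'|,$$
where $\rho$ is convex and nondecreasing, and $\rho(x)\ge x$.

Every finite nondecreasing function has such a majorant $\rho$. Hence (F) follows from conditions (f2)–(f4) of [4]. We do not assume that $f$ is convex.

A *modulus* is a nonzero continuous concave nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Define
$$\mathcal C^\omega=\{\xi\in L^2:\ \|\xi^h-\xi\|_\infty\le\omega(|h|_1)\text{ for all }h\}.$$
This class contains $\varphi(W)$ whenever $\varphi$ *has modulus* $\omega$, meaning that $|\varphi(w)-\varphi(w')|\le\omega(\|w-w'\|_\infty)$. For $\omega(r)=Lr$ it also contains every $\xi$ whose Malliavin derivative is bounded by $L$.

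We use the approximation scheme of [4] without modification. For each $N$, let $W^N$ be a random walk on a grid $0=t_0<\dots<t_n=T$, whose mesh tends to zero as $N\to\infty$. Its increments $\Delta W_i$ are independent, centred and finitely valued. They have covariance $\Delta t_i I$ and satisfy $|\Delta W_i|\le c_W\sqrt{\Delta t_i}$. We assume $E\sup_t|W^N_t-W_t|^2\to0$.

Let $\hat W^N$ be the linear interpolation of $W^N$, delayed by the mesh. The scheme is $Y_n=\varphi(\hat W^N)$ and
$$Z_i=\frac{E_{i-1}[Y_i\Delta W_i]}{\Delta t_i},\qquad Y_{i-1}=E_{i-1}Y_i+\int_{t_{i-1}}^{t_i}f(s,\hat W^N,Y_{i-1},Z_i)\,ds, \tag{2}$$
with conditional expectations taken in the filtration of $W^N$. It is uniquely solvable once $K\max_i\Delta t_i<1$. The orthogonal martingale has increments $\Delta M_i=Y_i-E_{i-1}Y_i-Z_i\Delta W_i$. We write $(Y^N,Z^N,M^N)$ for the corresponding step processes, and $\langle W^N\rangle_t=t_i$ on $[t_i,t_{i+1})$.

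### New results

**Theorem A (arbitrary growth).** Suppose that
$$\int_0^1\rho\Big(c\,\frac{\omega(r)}r\Big)\,dr<\infty\quad\text{for every }c>0. \tag{3}$$

(a) For every $\xi\in\mathcal C^\omega$, equation (1) has exactly one solution with $\rho(|Z|)\in{\rm BMO}$. Comparison holds in this class. For $\xi,\xi'\in\mathcal C^\omega$,
$$\|Y-Y'\|_\infty+\|Z-Z'\|_{\rm BMO}\le C\|\xi-\xi'\|_\infty,\qquad C=C(K,T,\rho,\omega).$$

(b) Suppose also that $\xi=\varphi(W)$, where $\varphi$ has modulus $\omega$, and that $f(t,\cdot,y,z)$ is $K$-Lipschitz for the supremum norm on $[0,t]$. Then
$$\sup_t\Big(|Y^N_t-Y_t|+\Big|\int_0^tZ^NdW^N-\int_0^tZ\,dW\Big|+|M^N_t|\Big)\to0\quad\text{in }L^2,$$
$$\sup_t\Big(\Big|\int_0^tZ^Nd\langle W^N\rangle-\int_0^tZ\,ds\Big|^2+\Big|\int_0^t|Z^N|^2d\langle W^N\rangle-\int_0^t|Z|^2ds\Big|\Big)\to0\quad\text{in }L^1.$$

Linear moduli always satisfy (3), and for them $Z$ is bounded (Lemma 2). Thus Theorem A contains [4, Theorem 2.4] and covers the terminal conditions of [3]. For exponential $\rho$, it allows $\omega(r)=r\log^\beta(1/r)$ near zero, with $\beta<1$.

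From now on, for $q>2$, put
$$\alpha=\frac{q-2}{q-1},\qquad \omega_*(r)=r^\alpha\bigl(\log\log\tfrac1r\bigr)^{1-\alpha}.$$
If $\rho(x)=b(1+x^{q-1})$, condition (3) allows every Hölder exponent above $\alpha$. For coercive drivers one can go further.

**Theorem B (the endpoint and beyond).** Let $\rho(x)=b(1+x^{q-1})$ with $b\ge1$. Suppose that, for some $a>0$ and $a'\ge0$,
$$f(t,w,y,z)-f(t,w,y,0)\ge a|z|^q-a'. \tag{4}$$
Put $\kappa_0=e^{-KT}(2^qb(q-1))^{-1/(q-1)}$. If $\omega\le\kappa_0\omega_*$ near zero, then for every $\xi\in\mathcal C^\omega$ the minimal supersolution exists and is a solution of (1). It satisfies $E\int_0^T|Z|^qdt<\infty$. It is monotone in $\xi$, and $\|Y-Y'\|_\infty\le e^{KT}\|\xi-\xi'\|_\infty$.

**Theorem C (sharpness).** Let $f(z)=|z|^q$, with any $T>0$ and $d\ge1$. There are $\kappa_1<\infty$ and a bounded $\varphi$, with a modulus $\omega\le\kappa_1\omega_*$ near zero, such that the minimal supersolution for $\xi=\varphi(W)$ is not a solution. For this $\xi$, equation (1) has bounded solutions, but no smallest one.

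**Corollary.** Let $f(z)=|z|^q$ and $0<\gamma\le1$. Equation (1) has a smallest bounded solution for every bounded $\gamma$-Hölder functional of the path if and only if $\gamma\ge (q-2)/(q-1)$.

In Theorem B, minimality takes the place of the uniqueness class of Theorem A. We make no claim about the scheme when (3) fails, and we do not determine the best constant in front of $\omega_*$.

The exponent $\alpha$ is familiar from Hölder estimates for superquadratic Hamilton–Jacobi equations [2]. Approximation by inf-convolution and the construction of a limiting supersolution follow [4]. The proof of Theorem B uses an exponential test function, as in Kobylanski [11], at every dyadic scale. The summation over scales is in the spirit of Gehring's lemma.

## 2. Preliminaries

**Lemma 1.** On $[t_0,T]$, let $dD=-G\,dt-dA+\zeta\,dW$ with $A$ nondecreasing. Suppose that, for constants $c_0,c_1\ge0$ and a predictable $\nu\ge0$,
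$$D_T\ge-c_0,\qquad G\ge-c_1-K|D|-\nu|\zeta|.$$
Assume either that $\nu$ is bounded and $\sup D^-\in L^p$ for some $p>1$, or that $\nu\in{\rm BMO}$ and $\sup D^-\in L^p$ for all $p<\infty$. Then $D\ge-e^{KT}(c_0+c_1T)$.

*Proof.* Let $Q$ be the Girsanov measure with drift $-\nu\zeta/|\zeta|$, where $0/0=0$. Its density has all moments in the first case, and a moment of order greater than one in the second [10]. Thus $\sup D^-\in L^1(Q)$.

Put $\Gamma_t=\exp(-K\int_{t_0}^t\operatorname{sgn}D_s\,ds)$. Then $\Gamma_tD_t-c_1\int_{t_0}^t\Gamma_s ds$ is a local $Q$-supermartingale with an integrable lower bound. Conditional Fatou gives the claim. ∎

The next lemma is essentially known [3, 4]. We include a proof under (F).

**Lemma 2.** If $\xi\in\mathcal C^\omega$ with $\omega(r)=Lr$, then (1) has a solution with $|Z|\le\Lambda:=e^{KT}(L+KT)$.

*Proof.* In the driver, replace $z$ by its projection onto the ball of radius $\Lambda$. The resulting Lipschitz equation has a square-integrable solution $(Y,Z)$ by [13]. It suffices to show that $|Z|\le\Lambda$.

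If $\dot h=0$ on $[t,T]$, then $(Y^h,Z^h)$ solves the equation with shifted data on $[t,T]$. By the Cameron–Martin theorem, $\sup|Y^h|\in L^p$ for $p<2$. Lemma 1 gives $|Y^h_t-Y_t|\le\Lambda|h|_1$.

Take $\dot h=\varepsilon e1_{[s,t]}$ with $|e|=1$, and $B\in\mathcal F_s$. Then
$$E[1_BY^h_t]=E\big[1_BY_t\exp\big(\varepsilon e\cdot(W_t-W_s)-\varepsilon^2(t-s)/2\big)\big].$$
Differentiating at $\varepsilon=0$ yields $|E_s[Y_t(W_t-W_s)]|\le\Lambda(t-s)$. On the other hand, if $F$ denotes the truncated driver along the solution,
$$E_s[Y_t(W_t-W_s)]=E_s\int_s^tZ_u\,du-E_s\Big[(W_t-W_s)\int_s^tF_u\,du\Big].$$
The last term is $o(t-s)$ in $L^2$ by Cauchy–Schwarz. Lebesgue differentiation in $L^2(\Omega)$ gives $|Z_s|\le\Lambda$ for almost every $s$. ∎

**Lemma 3.** Let $(Y,Z)$ and $(Y',Z')$ be solutions for data $(f,\xi)$ and $(f',\xi')$, where both drivers satisfy (F). Suppose that $m=\|\rho(|Z|)\|_{\rm BMO}$ and $m'=\|\rho(|Z'|)\|_{\rm BMO}$ are finite. If $f\le f'$ and $\xi\le\xi'$, then $Y\le Y'$. If $\xi$ is bounded, so is $Y$. If $f=f'$, then
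$$\|Y-Y'\|_\infty\le e^{KT}\|\xi-\xi'\|_\infty,\qquad \|Z-Z'\|_{\rm BMO}\le C_{K,T}(1+m+m')\|\xi-\xi'\|_\infty. \tag{5}$$

*Proof.* By the energy inequalities for BMO [10], $\int_0^T\rho(|Z|)^2dt$ has all moments. We have $|f|\le C+K|y|+\rho(|z|)^2$, and $Y_0$ is constant. Gronwall's lemma, applied forward in time, therefore shows that $\sup|Y|$ has all moments. The same holds for $Y'$.

Lemma 1 with $\nu=\rho(|Z|)+\rho(|Z'|)$, applied to $\pm(Y'-Y)$ and $\pm Y$, gives all the assertions about $Y$.

Put $\varepsilon=\|Y-Y'\|_\infty$ and $x=\|Z-Z'\|_{\rm BMO}$. Itô's formula for $(Y-Y')^2$ gives
$$x^2\le(1+2KT)\varepsilon^2+2\varepsilon(m+m')x, \tag{6}$$
which proves the second estimate in (5). ∎

**Regularization.** Fix a modulus $\omega$ and $\xi\in\mathcal C^\omega$. For $L\ge L_0:=\omega(1)$, put
$$r(L)={\rm Leb}\{r>0:\omega(r)>Lr\},\qquad \epsilon(L)=\sup_{r\ge0}(\omega(r)-Lr).$$
By concavity, the set defining $r(L)$ is an interval starting at zero, possibly empty. Moreover $r(L)\le L_0/L$, and $\epsilon(L)\to0$. Define
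$$\xi_L=\operatorname*{ess\,inf}_h\,(\xi^h+L|h|_1).$$
Shifts preserve null sets, so they commute with essential infima. Hence $|\xi_L^h-\xi_L|\le L|h|_1$. The infimum can be restricted to $|h|_1\le r(L)$, since other shifts do no better than $h=0$. Consequently
$$0\le\xi-\xi_L\le\epsilon(L),\qquad 0\le\xi_{L'}-\xi_L\le(L'-L)\,r(L)\quad(L'\ge L). \tag{7}$$
The same estimates hold for $\varphi_L(w)=\inf_v(\varphi(w+v)+L\|v\|_\infty)$ when $\varphi$ has modulus $\omega$. The functional $\varphi_L$ has modulus $\min(\omega(r),Lr)$.

Let $(Y^L,Z^L)$ be the solution for $\xi_L$ given by Lemma 2. By Lemma 3, $Y^L$ increases to a continuous process $Y$, with
$$0\le Y-Y^L\le e^{KT}\epsilon(L). \tag{8}$$

## 3. Proof of Theorem A

**Lemma 4.** Assume (3). Let $\|\cdot\|$ be either the BMO norm or the $L^2(dt\otimes P)$ norm. Let $(Z^L)_{L\ge L_0}$ be any family of processes, and put $m(L)=\|\rho(|Z^L|)\|$. Suppose that
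$$|Z^L|\le cL,\qquad \|Z^{L'}-Z^L\|\le c\,(1+m(L)+m(L'))(L'-L)\,r(L)\quad(L'\ge L).$$
Then $\sup_Lm(L)\le C(c,T,\rho,\omega)$.

*Proof.* We have $m(L)\le\sqrt T\rho(cL)$. If $\rho'$ denotes the right derivative, convexity gives
$$|m(L')-m(L)|\le\rho'(cL')\,\|Z^{L'}-Z^L\|.$$
Thus $m$ is locally Lipschitz, and $dm/dL\le c\rho'(cL)\,r(L)(1+2m)$ almost everywhere. By Fubini's theorem,
$$\int_{L_0}^\infty c\rho'(cL)\,r(L)\,dL=\int_0^1\!\int_{L_0}^{\omega(r)/r}c\rho'(cL)\,dL\,dr\le\int_0^1\rho\Big(c\frac{\omega(r)}r\Big)dr<\infty.$$
Gronwall's lemma finishes the proof. ∎

**Part (a).** By Lemma 2, (5) and (7), the solutions $(Y^L,Z^L)$ satisfy the hypotheses of Lemma 4 in the BMO norm. So $\sup_L\|\rho(|Z^L|)\|_{\rm BMO}\le C$.

By (5), $Z^L$ is Cauchy in BMO. Its limit $Z$ satisfies $\|\rho(|Z|)\|_{\rm BMO}\le C$ by Fatou's lemma. By (F) and Cauchy–Schwarz,
$$f(\cdot,Y^L,Z^L)\to f(\cdot,Y,Z)\quad\text{in }L^1(dt\otimes P).$$
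Hence $(Y,Z)$ solves (1). Uniqueness, comparison and stability follow from Lemma 3.

**Part (b).** *Step 1: monotonicity of the scheme.* Take $N$ so large that $K\Delta t_i\le1/2$ and $u_i:=c_W\sqrt{\Delta t_i}\le1$ for all $i$. Put
$$\gamma_i=\prod_{j>i}(1-K\Delta t_j)^{-1}\le e^{2KT}.$$
Consider any terminal functional with a modulus $\theta\le\omega$. Recursion (2) defines $Y_i$ as a function of the past positions of the walk, and it makes sense for arbitrary positions in $(\mathbb R^d)^i$. We claim that, for $N$ large independently of $\theta$, this function has modulus
$$\theta_i(r)=\gamma_i\big(\theta(r)+K(T-t_i)r\big)$$
with respect to the maximum of the Euclidean norms.

The claim holds for $i=n$. Suppose it holds for $i$. In the formula for $Z_i$, subtract from $Y_i$ its value at $\Delta W_i=0$. For every history this gives
$$|Z_i|\le c_W^2\,\theta_i(u_i)/u_i\le c\,\omega(u_i)/u_i, \tag{9}$$
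where $c$ is independent of $N$ and $\theta$. By (3), for large $N$,
$$\rho(|Z_i|)\,|\Delta W_i|\le\int_0^{u_i}\rho(c\,\omega(r)/r)\,dr\le1.$$

Now take two histories of length $i-1$ at distance $r$, and continue both with the same increment. Linearizing (2) in $z$ gives
$$Y_{i-1}-Y'_{i-1}=E_{i-1}\big[(Y_i-Y'_i)(1+\mu\cdot\Delta W_i)\big]+R,$$
where $\mu$ depends only on the two histories, $|\mu|\le\rho(|Z_i|\vee|Z'_i|)$, and $|R|\le K\Delta t_i(r+|Y_{i-1}-Y'_{i-1}|)$. The weight $1+\mu\cdot\Delta W_i$ is nonnegative and has mean one. Therefore
$$(1-K\Delta t_i)|Y_{i-1}-Y'_{i-1}|\le\theta_i(r)+Kr\Delta t_i,$$
which proves the claim.

The same linearization, with one history and two terminal functionals $\psi,\psi'$ of modulus $\omega$, gives
$$\max_i\|Y_i-Y'_i\|_\infty\le e^{2KT}\|\psi-\psi'\|_\infty. \tag{10}$$

*Step 2: an estimate uniform in $N$.* For these two solutions put $D=Y-Y'$, and let $F_i$ be the difference of the integrals in (2). By orthogonality,
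$$ED_i^2=E(D_{i-1}-F_i)^2+E|Z_i-Z_i'|^2\Delta t_i+E|\Delta M_i-\Delta M_i'|^2.$$
Summing over $i$ gives (6), now with
$$x^2=\|Z-Z'\|_{L^2}^2+E|M_T-M_T'|^2$$
and with $m,m'$ taken in $L^2(dt\otimes P)$.

Let $(Y^{N,L},Z^{N,L},M^{N,L})$ solve the scheme for $\varphi_L$. The first inequality in (9) gives $|Z^{N,L}|\le cL$. By (6), (7) and (10), Lemma 4 applies. It bounds $\|\rho(|Z^{N,L}|)\|_{L^2}$ uniformly in $N$ and $L$. Letting $L\to\infty$ with $N$ fixed, and using (10), gives the same bound for $Z^N$. Another application of (6) and (10) yields
$$\|Y^N-Y^{N,L}\|_\infty+\|Z^N-Z^{N,L}\|_{L^2}+\|M^N_T-M^{N,L}_T\|_{L^2}\le C\epsilon(L), \tag{11}$$
with $C$ independent of $N$ and $L$. Part (a) gives the analogous bound between the continuous-time solutions for $\varphi(W)$ and $\varphi_L(W)$.

*Step 3: passage to the limit.* The two convergences in (b) are known when $\varphi$ is Lipschitz and $f$ is globally Lipschitz in $(w,y,z)$, without convexity. This is [4, Theorem A.1], which adapts [1, Theorem 12].

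For fixed $L$, the discrete and continuous $Z$-processes for $\varphi_L$ are bounded uniformly in $N$. So that theorem applies to them after truncating $f$ in $z$. Let $N\to\infty$ and then $L\to\infty$, using (11), Doob's inequality and Cauchy–Schwarz. This proves (b). ∎

## 4. Proof of Theorem B

We suppress $(t,w)$, and also $y$ when it is fixed. Choose $\Theta\ge1$ with $a\Theta^q\ge2b+a'$. By (F) and (4), for $\Lambda\ge1$,
$$f(z)\ge f(z')\quad\text{whenever }|z'|\le\Lambda\text{ and }|z|\ge\Theta\Lambda. \tag{12}$$

*Step 1: for any modulus $\omega$, the limit $Y$ in (8) is the minimal supersolution.*

Take expectations in the equation for $Y^L$. By (4), (8) and (F),
$$\sup_LE\int_0^T\big(|Z^L|^q+|f(Y^L,Z^L)|\big)dt<\infty.$$
Itô's formula then gives
$$E\int_0^T|Z^L-Z^{L'}|^2dt\le\|Y^L-Y^{L'}\|_\infty^2+C\|Y^L-Y^{L'}\|_\infty.$$
So $Z^L\to Z$ in $L^2$, and $E\int_0^T|Z|^qdt<\infty$ by Fatou's lemma.

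By the equation, $\int_0^\cdot f(Y^L,Z^L)dt$ converges uniformly in probability to a continuous process $V$. Pass to a subsequence along which this convergence is almost sure and $Z^L\to Z$ almost everywhere. The integrands are bounded below pathwise, uniformly in $L$. Fatou's lemma on each time interval shows that
$$A=V-\int_0^\cdot f(Y,Z)\,dt$$
is nondecreasing. Thus $(Y,Z,A)$ is a continuous supersolution, and $EA_T<\infty$.

By (F) and (12), for $|z'|\le\Lambda$ and all $z$,
$$f(z)-f(z')\ge-\rho(\Theta\Lambda)|z-z'|.$$
Let $Y'$ be a supersolution with terminal value at least $\xi$ and $\sup(Y')^-\in L^2$. Lemma 1, with constant $\nu$, gives $Y'\ge Y^L$, and hence $Y'\ge Y$. This proves minimality and monotonicity. The stability estimate follows from (5), because $\|\xi_L-\xi'_L\|_\infty\le\|\xi-\xi'\|_\infty$.

It remains to prove that $A=0$ when $\omega\le\kappa_0\omega_*$ near zero.

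*Step 2: an estimate at one scale.* For large $L$, put
$$\Lambda=2e^{KT}L,\qquad \lambda=4b(q-1)\Lambda^{q-2},\qquad g_L(z)=\lambda^{-1}\rho(|z|)^21_{\{|z|<\Theta\Lambda\}}.$$
Then $|Z^L|\le\Lambda$. For $|z'|\le\Lambda$ we have
$$(|z|\vee|z'|)^{q-1}\le|z|^{q-1}+(q-1)\Lambda^{q-2}|z-z'|.$$
Hence $f(z')-f(z)\le\rho(|z|)|z-z'|+\frac\lambda4|z-z'|^2$. By Young's inequality and (12),
$$f(z')-f(z)\le\tfrac\lambda2|z-z'|^2+g_L(z). \tag{13}$$

Let $D=Y-Y^L\ge0$. Itô's formula for $\lambda^{-1}e^{-\lambda D}$ gives
$$\frac1\lambda\ge E\int_0^Te^{-\lambda D}\Big[dA+\Big(f(Y,Z)-f(Y^L,Z^L)+\tfrac\lambda2|Z-Z^L|^2\Big)dt\Big].$$
Using (13) and $De^{-\lambda D}\le1/\lambda$, we obtain
$$e^{-\lambda\|D\|_\infty}\,EA_T\le\frac{1+KT}\lambda+E\int_0^Tg_L(Z_t)\,dt. \tag{14}$$

*Step 3: summation over scales.* Let $L$ run through the large powers of two. Since $q>2$, summing a geometric series gives
$$\sum_Lg_L(z)\le C\rho(|z|)^2(1+|z|)^{2-q}\le C(1+|z|)^q.$$
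The right-hand sides of (14) are therefore summable.

Put $\ell=\log\log L^q$. We claim that, for large $L$,
$$\epsilon(L)\le\kappa_0^{q-1}L^{2-q}\ell. \tag{15}$$
Only $r\le L_0/L$ matters in the definition of $\epsilon(L)$. If $r\le L^{-q}$, then $\omega(r)\le\omega(L^{-q})=o(L^{2-q})$, because $q\alpha>q-2$. If $L^{-q}\le r\le L_0/L$, then
$$\omega(r)\le\kappa_0r^\alpha\ell^{1-\alpha}=(Lr)^\alpha\big(\kappa_0^{q-1}L^{2-q}\ell\big)^{1-\alpha}\le Lr+\kappa_0^{q-1}L^{2-q}\ell.$$
This proves (15).

By (8), (15) and the choice of $\kappa_0$, we have $\lambda\|D\|_\infty\le\ell$. For $L=2^k$, the left side of (14) is thus at least $EA_T/(qk\log2)$. The harmonic series diverges, so $EA_T=0$. ∎

## 5. Proof of Theorem C

Now $f(z)=|z|^q$. For any solution with bounded $Y$, localization gives $EY_t=Y_0-\int_0^tE|Z_s|^qds$. In particular, $t\mapsto EY_t$ is absolutely continuous. We construct a minimal supersolution whose mean decreases by a positive amount on a Cantor set of measure zero. The construction uses only the first coordinate of $W$, so in §§5.1–5.4 we take $d=1$.

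### 5.1. The nonlinear expectation of a maximum

Call $\xi$ *cylindrical* if it is a Lipschitz function of finitely many increments of $W$. Write $\mathcal E_t(\xi)$ for the solution given by Lemma 2, and $\mathcal E=\mathcal E_0$.

These processes solve Lipschitz BSDEs after truncation. Uniqueness and comparison give the following standard properties.

* $\mathcal E$ is monotone and convex, $\mathcal E(0)=0$, and $\mathcal E(\xi+c)=\mathcal E\xi+c$.
* $\mathcal E_t(\xi)$ is a supermartingale, and $\mathcal E_s\mathcal E_t=\mathcal E_s$ for $s\le t$.
* If $\xi=\xi'$ on an event in $\mathcal F_t$, then $\mathcal E_t\xi=\mathcal E_t\xi'$ on that event.
* If $U$ consists of increments before $t$ and $V$ of increments after $t$, then $\mathcal E_t(F(U,V))=\mathcal E(F(u,V))|_{u=U}$.

**Lemma 5.** There is a constant $C_q$ with the following property. If $\xi,\xi'$ are cylindrical and depend only on increments in an interval of length $\tau$, then for every $\lambda>0$,
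$$\mathcal E(\xi\vee\xi')\le\mathcal E\xi+\lambda^{-1}\exp\Big(\lambda\big(\mathcal E\xi'-\mathcal E\xi+C_q\lambda^{q/(q-2)}\tau\big)\Big).$$

*Proof.* We may take the interval to be $[0,\tau]$. Uniform convexity of $|z|^q$ gives $c_q>0$ such that, for $s\in[0,1]$,
$$(1-s)|z|^q+s|z'|^q-|(1-s)z+sz'|^q\ge c_qs(1-s)|z-z'|^q.$$
Put
$$\beta=\sup_{x\ge0}\big(\tfrac\lambda2x^2-c_qx^q\big)=C_q\lambda^{q/(q-2)},\qquad \psi(x)=\lambda^{-1}\log(1+e^{\lambda x}).$$
Then $\psi''=\lambda\psi'(1-\psi')$.

Let $(Y,Z)$ and $(Y',Z')$ be the two solutions. Set $U_t=Y_t+\psi(Y'_t-Y_t+\beta(\tau-t))$, and let $s$ be the value of $\psi'$ at the same argument. The martingale integrand of $U$ is $\bar Z=(1-s)Z+sZ'$. Its drift is
$$-(1-s)|Z|^q-s|Z'|^q-s\beta+\tfrac\lambda2s(1-s)|Z-Z'|^2\le-|\bar Z|^q.$$
So $U$ is a supersolution with bounded $\bar Z$ and $U_\tau\ge\xi\vee\xi'$. By Lemma 1, $\mathcal E(\xi\vee\xi')\le U_0$. Finally, $\psi(x)\le\lambda^{-1}e^{\lambda x}$. ∎

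### 5.2. A family of functionals

Fix $c\in(0,1]$ with $c\,C_q32^{q/(q-2)}\le1/16$. Define
$$\delta_n=2^{-n},\qquad T_n=c\,\delta_n\Big(\frac{\delta_n}{\log n}\Big)^{q/(q-2)},\qquad r_n=\big(2^{q+1}\delta_n^{q-1}T_n\big)^{1/q}.$$
Then $T_{n+1}\le T_n/4$ and $r_n^2/T_n\ge4\log n$.

Apply Lemma 5 with $\lambda=32(\log n)/\delta_n$. For cylindrical variables depending on an interval of length $T_n$, it gives
$$\mathcal E\xi'\le\mathcal E\xi-\delta_n/8\quad\Longrightarrow\quad\mathcal E(\xi\vee\xi')\le\mathcal E\xi+n^{-2}\delta_n. \tag{16}$$

Fix $n_0\ge100$ with $T_{n_0}\le T$. The *root block* is $[0,T_{n_0}]$, and it has level $n_0$. Each block $B=[B_-,B_+]$ of level $n$ is divided, from left to right, into:

* two blocks $B_0,B_1$ of level $n+1$, each of length $T_{n+1}$;
* a remaining interval $J$, whose length lies in $[T_n/2,T_n]$.

Let $\Delta_B$ be the increment of $W$ over $J$. The Gaussian tail bound gives $P(\Delta_B>r_n)\le n^{-2}$. Put
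$$X_B=-2400\,\delta_n\min\{1,(2-\Delta_B/r_n)^+\}.$$
Thus $X_B=-2400\delta_n$ if $\Delta_B\le r_n$, and $X_B=0$ if $\Delta_B\ge2r_n$.

Although $X_B$ usually takes its lowest value, we have
$$\mathcal E(X_B)\ge-145\,\delta_n. \tag{17}$$
To see this, let $p=q/(q-1)$ and $\mu=3r_n/|J|$. Since $|z|^q\ge\mu z-\mu^p$, Girsanov's theorem with drift $\mu$ on $J$ gives
$$\mathcal E(X_B)\ge-2400\,\delta_nP(\Delta_B<-r_n)-|J|\mu^p.$$
The first term is at least $-\delta_n$. For the second,
$$|J|\mu^p=3^p(r_n^q/|J|)^{p-1}\le3^p\,2^{(q+2)/(q-1)}\delta_n\le144\,\delta_n.$$

Now choose parameters $k_B\in[0,1200\delta_n]$, one for each block, which vanish at levels above some $N$. Put $R_B=0$ at those levels, and define recursively
$$R_B=\big(k_B+\max(R_{B_0},R_{B_1})+X_B\big)^+.$$
Each $R_B$ is cylindrical and depends only on increments in $B$. By induction, for $B$ of level $n$,
$$0\le R_B\le2400\,\delta_n,\qquad P(R_B\ne0)\le P(\Delta_B>r_n)\le n^{-2}. \tag{18}$$

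Let $\varphi_{\mathbf k}$ be the functional at the root, where $\mathbf k=(k_B)$. The maximum is 1-Lipschitz for the maximum norm, so
$$|\varphi_{\mathbf k}(w)-\varphi_{\mathbf k'}(w')|\le\sum_{n\ge n_0}\ \max_{B\text{ of level }n}|k_B-k'_B|+\omega(\|w-w'\|_\infty), \tag{19}$$
where
$$\omega(r)=2400\sum_{n\ge n_0}\delta_n\min(1,2r/r_n).$$

We have $r_n=c'\delta_n^{1/\alpha}(\log n)^{-1/(q-2)}$ for a constant $c'$, so $\delta_n/r_n$ grows at least geometrically. For $r_{m+1}<r\le r_m$ and large $m$, it follows that
$$\omega(r)\le C\delta_{m+1}=C'r_{m+1}^\alpha(\log(m+1))^{1-\alpha}\le\kappa_1\omega_*(r). \tag{20}$$

### 5.3. Choice of the parameters

Put $\sigma_n=1-12\sum_{n_0\le j<n}j^{-2}$, which lies in $[1/2,1]$. Call $G:\mathbb R\to[0,\infty)$ *$n$-admissible* if it is convex, nondecreasing and 1-Lipschitz, vanishes on $(-\infty,0]$, and there is a point $k$ with
$$0\le k\le600\,\delta_n,\qquad G(k)\le\delta_n,\qquad G'(k)\ge\sigma_n.$$
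All derivatives below are right derivatives. In the construction, $G$ describes how the value at the end of a block depends on that block's output.

**Lemma 6.** Fix $N\ge n_0$. Let $B$ have level $n\le N$, and let $G$ be $n$-admissible. The parameters of $B$ and its descendants can be chosen, vanishing above level $N$, so that $Y_t=\mathcal E_t(G(R_B))$ has the following properties.

1. $\delta_n\le Y_0\le\delta_n\big(1+\sum_{j\ge n}j^{-2}\big)$.
2. For every block $B'\subseteq B$ of level $m\le N$,
$$E[Y_{B'_-}-Y_{B'_+}]\ge\frac{\delta_m}2\prod_{n<j\le m}(1-j^{-2}).$$

*Proof.* We use downward induction on $n$. Write $\delta=\delta_n$, $\eta=n^{-2}$, $\sigma=\sigma_n$ and $X=X_B$. Let $k$ be the point in the definition of admissibility.

Property 2 for $B'=B$ follows from property 1. Indeed $Y_{B_-}=Y_0$, and (18) gives $EY_{B_+}\le2400\eta\delta\le\delta/2$.

*The interval $J$.* Define $H(x)=\mathcal E(G(x+X))$. This function is nonnegative, convex, nondecreasing and 1-Lipschitz. Since $G(x+X)\ge G(x)+X$, (17) gives
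$$H(k+u)\ge u/2-145\,\delta\qquad(u\ge0). \tag{21}$$

Let $\zeta=(2\delta\Delta_B/r_n-\delta)^+$. For a terminal value that is affine in $\Delta_B$, the process $Z$ is constant on $J$ and zero elsewhere. Hence
$$\mathcal E(2\delta\Delta_B/r_n-\delta)=(2\delta/r_n)^q|J|-\delta\le-\delta/2.$$
By (16), $\mathcal E\zeta\le\eta\delta$. Moreover, for $x\le2400\delta$,
$$G(x+X)\le\zeta\quad\text{on }\{x+X\le k\}. \tag{22}$$
Indeed, if $\Delta_B\le r_n$, the left side is zero. Otherwise $\zeta\ge\delta\ge G(k)$. Taking $x=k$ in (22) gives
$$H(k)\le\eta\delta. \tag{23}$$

*The case $n=N$.* By (21) and (23), there is $k_B\in[k,k+292\delta]$ with $H(k_B)=\delta$. With this choice $Y_0=\delta$, and the lemma holds.

From now on let $n<N$, and set $k_B=k$.

*The second child.* By (21) and (23), there is $k_1\in(0,291\delta]$ with $H(k+k_1)=\delta/2$. Put $x=k+k_1$. The slope of $G$ is at least $\sigma$ on $[k,\infty)$. Together with (22), this gives
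$$G(x-\delta/4+X)\le\big(G(x+X)-\sigma\delta/4\big)\vee\zeta.$$
The first variable on the right has $\mathcal E$-value at least $\delta/4$, while $\mathcal E\zeta\le\delta/8$. So (16) yields
$$H(x-\delta/4)\le H(x)-\sigma\delta/4+\eta\delta.$$
By convexity, $H'(x)\ge\sigma-4\eta$. Therefore
$$G_1(u)=H(k+u^+)-H(k)$$
is $(n+1)$-admissible, with point $k_1$.

Apply the induction hypothesis to $(B_1,G_1)$. Put $v_1=\mathcal E(G_1(R_{B_1}))$, so that $v_1\in[\delta/2,\delta]$.

*The first child.* Define
$$\Phi(y)=\mathcal E\big(y\vee G_1(R_{B_1})\big),\qquad G_0=\Phi\circ G_1-v_1.$$
The function $\Phi$ is convex, nondecreasing and 1-Lipschitz, and $\Phi(0)=v_1$. By (16),
$$y\le\Phi(y)\le y+\eta\delta\qquad(y\ge v_1+\delta/8).$$
Convexity then gives $\Phi'(v_1+\delta/4)\ge1-8\eta$.

Choose $k_0$ with $G_1(k_0)=v_1+\delta/4$. Since $0\le G_1(k_1)\le\delta/2$ and $G_1'(k_1)\ge1/2$, we have
$$k_1<k_0\le k_1+5\delta/2\le600\,\delta_{n+1}.$$
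Furthermore,
$$G_0(k_0)\le\delta/4+\eta\delta\le\delta_{n+1},\qquad G_0'(k_0)\ge(1-8\eta)(\sigma-4\eta)\ge\sigma_{n+1}.$$
So $G_0$ is $(n+1)$-admissible. Apply the induction hypothesis to $(B_0,G_0)$, and put $v_0=\mathcal E(G_0(R_{B_0}))$.

*Verification.* At the right endpoint of $B_1$, the process $Y$ equals $H(k)+G_1(R_{B_0}\vee R_{B_1})$. The properties of $\mathcal E$ listed in §5.1 therefore give
$$Y_t=H(k)+v_1+\mathcal E_t(G_0(R_{B_0}))\qquad(t\in B_0), \tag{24}$$
$$Y_t=H(k)+\mathcal E_t(G_1(R_{B_1}))\quad\text{on }\{R_{B_0}=0\}\qquad(t\in B_1). \tag{25}$$
Thus $Y_0=H(k)+v_0+v_1$, and property 1 follows from (23) and the induction hypothesis.

For $B'\subseteq B_0$, property 2 follows from (24). For $B'\subseteq B_1$, use (25). The event $\{R_{B_0}=0\}$ is independent of the process $\mathcal E_t(G_1(R_{B_1}))$, and it has probability at least $1-(n+1)^{-2}$. Its complement lies in $\mathcal F_{B'_-}$ and contributes a nonnegative amount, because $Y$ is a supermartingale. This proves property 2. ∎

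### 5.4. Passage to the limit

For each $N$, apply Lemma 6 to the root block with $G(x)=x^+$ and $k=0$. This produces parameters $\mathbf k^N$.

By a diagonal argument, every coordinate of $\mathbf k^N$ converges along a common subsequence. By (19), the functionals $\varphi_{\mathbf k^N}$ then converge uniformly to a bounded $\varphi$. This limit has the modulus $\omega$ in (20).

By Step 1 of Section 4, the corresponding solutions converge uniformly to the minimal supersolution $Y$ for $\varphi(W)$, which is bounded. Property 2 passes to the limit. For every $m\ge n_0$,
$$\sum_{B\text{ of level }m}\big(EY_{B_-}-EY_{B_+}\big)\ge2^{m-n_0}\,\frac{\delta_m}4=\frac{\delta_{n_0}}4.$$
These blocks do not overlap, and their total length $2^{m-n_0}T_m$ tends to zero. Hence $t\mapsto EY_t$ is not absolutely continuous, and $Y$ is not a solution.

### 5.5. There is no smallest solution

The final lemma adapts the device used in [5] to prove non-uniqueness: a very large $Z$ can steer $Y$ almost deterministically.

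**Lemma 7.** Let $f(z)=|z|^q$, and let $\xi\in\mathcal C^\omega$ be bounded, where $\omega$ is any modulus. Let $Y$ be the minimal supersolution. For every $\varepsilon>0$, equation (1) has a solution $\tilde Y$ with $Y\le\tilde Y\le Y+2\varepsilon$.

*Proof.* Put $\varepsilon_n=2^{-n}\varepsilon$. Adding constants to the approximations in (8), we obtain solutions $(Y^n,Z^n)$ for other terminal values, with $Z^n$ bounded and
$$Y+\varepsilon_{n+1}<Y^n<Y+\varepsilon_n.$$
Let $t_n=T(1-2^{-n})$. On $[t_n,t_{n+1}]$ we steer from $Y^n$ to $Y^{n+1}$.

Start from $D_{t_n}=Y^n_{t_n}-Y^{n+1}_{t_n}\in(0,\varepsilon_n)$ and solve
$$dD=-\big(|Z^{n+1}+\zeta e_1|^q-|Z^{n+1}|^q\big)dt+\zeta\,dW^1,\qquad \zeta=C_n+\frac1{t_{n+1}-t}+\Big(\frac2{\varepsilon_n-D}\Big)^{1/(q-2)}.$$
Here $C_n>0$ is so large that the drift of $D$ is at most $-\zeta^q/2$. The coefficients are locally Lipschitz in $D$. The solution therefore exists up to the first time $\tau$ at which $D$ reaches $0$ or $\varepsilon_n$, or $t$ reaches $t_{n+1}$.

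The nonnegative process $V=\log(\varepsilon_n/(\varepsilon_n-D))$ has drift at most
$$-\frac{\zeta^q}{2(\varepsilon_n-D)}+\frac{\zeta^2}{2(\varepsilon_n-D)^2}\le-\frac{\zeta^q}{4\varepsilon_n}.$$
So $V+(4\varepsilon_n)^{-1}\int\zeta^qdt$ is a nonnegative local supermartingale on $[t_n,\tau)$, and its paths are almost surely bounded. This excludes both $D_\tau=\varepsilon_n$ and $\tau=t_{n+1}$. Hence $D_\tau=0$.

Set $D=\zeta=0$ on $[\tau,t_{n+1}]$. On $[t_n,t_{n+1}]$ define
$$\tilde Y=Y^{n+1}+D,\qquad\tilde Z=Z^{n+1}+\zeta e_1.$$
The pieces join continuously and satisfy the differential form of (1) on $[0,T)$. On the $n$-th interval, $0\le\tilde Y-Y\le2\varepsilon_n$, so $\tilde Y_t\to\xi$ as $t\to T$. Since $\tilde Y$ is bounded, localization gives $E\int_0^T|\tilde Z|^qdt\le2\|\tilde Y\|_\infty$. Thus (1) holds on $[0,T]$. ∎

By Lemma 7, bounded solutions exist for the terminal condition of §5.4, and a smallest one would have to equal $Y$. But $Y$ is not a solution. This proves Theorem C. ∎

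*Proof of the Corollary.* If $\gamma\ge\alpha$, then $Cr^\gamma\le\kappa_0\omega_*(r)$ near zero for every $C$. So Theorem B applies, and $Y$ is bounded by its stability estimate with $\xi'=0$. If $\gamma<\alpha$, the functional of Theorem C is $\gamma$-Hölder. ∎
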